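\documentclass[11pt,oneside]{amsart}

\usepackage{amsmath,amssymb,enumerate,hyperref,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmi}{Theorem}
\renewcommand{\thethmi}{\Alph{thmi}}
\newtheorem{cori}[thmi]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{remi}[thmi]{Remark}

\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sep}{Sep}
\DeclareMathOperator{\tp}{top}
\newcommand{\Z}{\mathbb Z}
\newcommand{\hyp}{\mathfrak h}

\begin{document}

\title{Effective product separability in virtually special groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Ribes--Zalesskii theorem with polynomial bounds for all virtually compact special groups, with no hyperbolicity assumption. Let $H_1,\ldots,H_k$ be convex-cocompact subgroups of such a group $G$. We show that $H_1\cdots H_k$ is cut out by one linear equation in a faithful integral representation of $G$. Hence an element of length $n$ outside the product is separated from it in a finite quotient of order polynomial in $n$. It is also separated by a subgroup of index $O(n^d)$, where $d$ is the dimension of the cube complex, and of index $O(n)$ if $G$ is hyperbolic. The proof reduces membership in $H_1\cdots H_k$ to membership in products of standard subgroups of a right-angled Coxeter group.
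\end{abstract}

\maketitle

\section*{Introduction}

A subset $\Pi$ of a group $G$ is \emph{separable} if each $g\in G-\Pi$ lies outside $K\Pi$ for some finite-index subgroup $K\leq G$. Ribes and Zalesskii~\cite{RZ} proved that a product $H_1\cdots H_k$ of finitely generated subgroups of a free group is separable. This had been conjectured by Pin and Reutenauer~\cite{PR} because of its consequences for finite monoids, and it is closely tied to the extension of partial automorphisms of finite structures~\cite{HL}.

The theorem has since been carried well beyond free groups. Minasyan~\cite{Min06} proved it for quasiconvex subgroups of any hyperbolic group in which such subgroups are separable. For convex-cocompact subgroups of the virtually special groups of Haglund and Wise~\cite{HW}, products of two subgroups were treated by Reyes~\cite{Reyes}, and products of three, and then of any number, by Shepherd~\cite{ShImit,ShProd}. These results leave open the quantitative problem: how large must the index of $K$ be, in terms of the length of $g$? We give a polynomial bound in the full generality of Shepherd's theorem. We know of no earlier polynomial bound for $k\geq2$ in a general right-angled Artin group.

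The bound comes from an exact description of the product. Throughout, a \emph{virtually special action} is a proper cocompact action on a CAT(0) cube complex such that some finite-index subgroup acts freely with special quotient. If $W$ is a right-angled Coxeter group with standard generating set $S$ and $P\subseteq S$, then $W_P$ denotes the subgroup generated by $P$. A \emph{$W$-labelling} of a CAT(0) cube complex assigns elements of $S$ to edges so that squares correspond to commuting pairs (Definition~\ref{defn:labelling}). Every path from a vertex $x$ to a vertex $y$ then spells the same element $\lambda(x,y)\in W$.

\begin{thmi}\label{thm:main}
Let $G$ have a virtually special action on $X$, let $o$ be a vertex of $X$, and let $H_1,\ldots,H_k\leq G$ be convex-cocompact. Then there exist
\begin{enumerate}
\item a finite-index normal subgroup $G'\leq G$,
\item a right-angled Coxeter group $W$ on a finite set $S$, and a $G'$-invariant $W$-labelling of $X$,
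\item for each coset $C$ of $G'$, a set $\mathcal P_C$ of $k$-tuples of subsets of $S$,
\end{enumerate}
such that for every coset $C$ and every $g\in C$,
\[
g\in H_1\cdots H_k\quad\Longleftrightarrow\quad \lambda(o,go)\in W_{P_1}\cdots W_{P_k}\ \text{ for some }(P_1,\ldots,P_k)\in\mathcal P_C .
\]
\end{thmi}

\noindent It is straightforward to obtain such a description with cosets of finite-index subgroups of the $W_{P_i}$ on the right. The content of Theorem~\ref{thm:main} is that these finite-index conditions can be removed. Products of the standard subgroups themselves are simple enough to be analyzed by hand.

Write $\Sep_\Pi(n)$ for the least $m$ such that every $g\in G-\Pi$ of length at most $n$ lies outside $K\Pi$ for some $K$ of index at most $m$. Define $\Sep^\lhd_\Pi(n)$ in the same way with $K$ normal. Canonical completion turns Theorem~\ref{thm:main} into a bound whose degree depends neither on the subgroups nor on their number.

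\begin{cori}\label{cor:index}
Let $G$ have a virtually special action on $X$, and let $\Pi=H_1\cdots H_k$ be a product of convex-cocompact subgroups. There is a constant $c$ such that
\[
\Sep_\Pi(n)\leq c\,n^{\dim X}\qquad\text{for all }n\geq1 .
\]
If $G$ is hyperbolic, then $\Sep_\Pi(n)\leq cn$.
\end{cori}

\noindent Passing to normal cores would replace these bounds by their factorials. To obtain small finite quotients we use linear representations instead.

\begin{cori}\label{cor:linear}
Let $G$ and $\Pi$ be as in Corollary~\ref{cor:index}. There are a faithful representation $\rho\colon G\to\GL_r(\Z)$, a vector $v\in\Z^r$ and a linear form $\xi\colon\Z^r\to\Z$ such that
\[
\Pi=\{g\in G:\xi(\rho(g)v)=0\}.
\]
Every $g\in G-\Pi$ of length at most $n$ is separated from $\Pi$ by the reduction of $\rho$ modulo a prime of size $O(n)$. In particular, $\Sep^\lhd_\Pi(n)=O(n^{r^2})$.
\end{cori}

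Both corollaries apply to all finitely generated right-angled Artin and Coxeter groups. By Agol's theorem~\cite{Agol} and the convex core theorem~\cite{Hag,SW}, they also apply to products of quasiconvex subgroups in any hyperbolic group that acts properly and cocompactly on a CAT(0) cube complex.

The quantitative study of separability goes back to Bou-Rabee~\cite{BR}; see~\cite{DFP} for a survey. The closest earlier results concern the case $k=1$. Bou-Rabee, Hagen and Patel~\cite{BHP} gave a linear bound for the trivial subgroup of a virtually special group. Hagen and Patel~\cite{HP} gave one for any convex-cocompact subgroup $H$ of a special group. For $k=1$ in a special group their result is stronger than Corollary~\ref{cor:index}: it is linear in every dimension, the separating subgroup contains $H$, and the dependence on $H$ is explicit. The strategy of making a subgroup Zariski closed in order to get polynomial-size quotients was used by Louder, McReynolds and Patel~\cite{LMP} for free and surface groups, and by Kharlampovich and Vdovina~\cite{KV} for quasiconvex subgroups of right-angled Artin groups.

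Shepherd's theorem is an input to our argument, and we do not reprove it. It is used to choose finitely many finite quotients before $g$ is given. As a result the constants $c$ and $r$ depend on $H_1,\ldots,H_k$ in a way that we do not estimate.

\begin{remi}[Deciding membership]
Corollary~\ref{cor:linear} shows that membership in a fixed product $\Pi$ can be decided in logarithmic space, by the method of Lipton and Zalcstein~\cite{LZ}. Given a word of length $n$ representing $g$, compute $\xi(\rho(g)v)$ modulo each prime up to a fixed multiple of $n$. Each computation stores a bounded number of integers with $O(\log n)$ bits, and $g\in\Pi$ exactly when all the answers are zero.
\end{remi}

Section~\ref{sec:background} fixes notation and states the results that we quote. Corollaries~\ref{cor:index} and~\ref{cor:linear} are deduced from Theorem~\ref{thm:main} in Section~\ref{sec:consequences}, and the theorem itself is proved in Section~\ref{sec:proof}.

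\section{Background}\label{sec:background}

\subsection{Separability growth of subsets}
Let $G$ be a group with a finite generating set, and let $|g|$ denote word length. For $\Pi\subseteq G$ we have
\[
\Sep_\Pi(n)=\max_{g\notin\Pi,\ |g|\leq n}\ \min\{[G:K]: K\leq G,\ g\notin K\Pi\},
\]
with the maximum of the empty set taken to be $1$. Requiring $K$ to be normal gives $\Sep^\lhd_\Pi(n)$. In that case $g\notin K\Pi$ says that the image of $g$ in $G/K$ is outside the image of $\Pi$. A change of generating set rescales $n$ by a bounded factor, so it does not affect our statements.

Finite unions and two-sided translates of separable sets are separable. If $\Pi$ is separable and $1\notin\Pi$, then some finite-index normal subgroup is disjoint from $\Pi$, and hence from all conjugates of $\Pi$.

\subsection{Cube complexes}
We refer to~\cite{Hag,HW,Wise} for CAT(0) cube complexes. Paths and geodesics are taken in the $1$-skeleton. We use the following standard facts about a CAT(0) cube complex $X$.
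\begin{itemize}
\item Distinct edges at a vertex are dual to distinct hyperplanes, and they lie in a common square if and only if these hyperplanes cross.
\item Let $Y$ be a convex subcomplex. If an edge has an endpoint in $Y$ and its dual hyperplane crosses $Y$, then the edge lies in $Y$. A square with two adjacent sides in $Y$ lies in $Y$.
\item The vertices lying on geodesics from $x$ to $y$ span a convex subcomplex, the \emph{interval} $[x,y]$.
\end{itemize}

Suppose that $G$ acts properly and cocompactly on $X$. A subgroup is \emph{convex-cocompact} if it acts cocompactly on a nonempty invariant convex subcomplex. After taking cubical neighborhoods, this subcomplex may be assumed to contain any given vertex. The trivial subgroup and hyperplane stabilizers are convex-cocompact, and the class is closed under conjugation and passage to finite-index subgroups.

\begin{thm}[Shepherd~\cite{ShProd}]\label{thm:shepherd}
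If $G$ has a virtually special action on a CAT(0) cube complex, then every product of finitely many convex-cocompact subgroups is separable in $G$.
\end{thm}

A set $g_0H_1g_1\cdots H_kg_k$ is a translate of a product of conjugates of the $H_i$, so such sets are separable too.

\subsection{Right-angled Coxeter groups}\label{sec:racg}
Let $S$ be a finite set with a symmetric irreflexive relation $\perp$. The associated right-angled Coxeter group is
\[
W=\langle S\mid s^2=1\text{ for }s\in S,\ \ st=ts\text{ for }s\perp t\rangle .
\]
For $T\subseteq S$ put $T^\perp=\{s\in S: s\perp t\text{ for all }t\in T\}$, so that $\emptyset^\perp=S$. We abbreviate $\{s\}^\perp$ to $s^\perp$. Killing the generators outside $P\subseteq S$ defines a retraction $r_P\colon W\to W_P$, and $r_Pr_{P'}=r_{P\cap P'}$.

A word is \emph{reduced} if it is a shortest representative of its element. By Tits' solution of the word problem~\cite{Davis}, a word is reduced unless it has two occurrences of a letter $s$ with only letters of $s^\perp$ between them, and such a pair can be deleted. Any two reduced words for the same element differ by swaps of adjacent letters $s\perp t$. Deleting pairs gives the following.

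\begin{lem}\label{lem:reduced}
Each element of $W_{P_1}\cdots W_{P_k}$ is represented by a reduced word $w_1\cdots w_k$ in which each $w_i$ is a possibly empty word in $P_i$.\qed
\end{lem}

The action of $W$ on its Davis complex is virtually special, and each $W_P$ is convex-cocompact~\cite{Davis,HW}. Thus Theorem~\ref{thm:shepherd} applies to products of cosets of finite-index subgroups of the groups $W_P$.

\subsection{Labellings and canonical completion}

\begin{defn}\label{defn:labelling}
A \emph{$W$-labelling} of a CAT(0) cube complex $X$ is a map from its unoriented edges to $S$ such that:
\begin{enumerate}[(L1)]
\item opposite sides of a square have the same label;
\item distinct edges at a vertex have distinct labels;
\item two distinct edges at a vertex, with labels $s$ and $t$, lie in a common square if and only if $s\perp t$.
\end{enumerate}
For vertices $x,y$, let $\lambda(x,y)\in W$ be the product of the labels along a path from $x$ to $y$.
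\end{defn}

Since $X$ is simply connected, $\lambda(x,y)$ does not depend on the path, and $\lambda(x,z)=\lambda(x,y)\lambda(y,z)$. If a group $G'$ acts on $X$ preserving labels, then $\phi(\gamma)=\lambda(o,\gamma o)$ defines a homomorphism $\phi\colon G'\to W$, and
\begin{equation}\label{eq:cocycle}
\lambda(o,\gamma x)=\phi(\gamma)\lambda(o,x)\qquad(\gamma\in G',\ x\in X^{(0)}).
\end{equation}

The next lemma is the canonical completion and retraction of Haglund and Wise~\cite{HW}, in the form of Shepherd's imitator~\cite{ShImit}. The completion creates no new vertices. This feature was used in~\cite{BHP,HP} to bound indices by counting vertices, and we use it in the same way.

\begin{lem}\label{lem:completion}
Let $Z$ be a convex subcomplex of a $W$-labelled CAT(0) cube complex. For $x\in Z^{(0)}$ and $s\in S$, let $x\cdot s$ be the other endpoint of the edge of $Z$ at $x$ labelled $s$, if there is one, and let $x\cdot s=x$ otherwise. This defines a right action of $W$ on $Z^{(0)}$, and for all $x,y\in Z^{(0)}$:
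\begin{enumerate}
\item $x\cdot\lambda(x,y)=y$;
\item if $p\in W_P$, then $\lambda(x,x\cdot p)\in W_P$.
\end{enumerate}
\end{lem}

\begin{proof}
By (L2), each $s$ acts as an involution. Let $s\perp t$. If $Z$ has edges labelled $s$ and $t$ at $x$, they span a square of $Z$, and $(x\cdot s)\cdot t=(x\cdot t)\cdot s$ is its opposite corner. Suppose that $Z$ has an $s$-edge from $x$ to $y$ but no $t$-edge at $x$. Then $Z$ has no $t$-edge at $y$, since such an edge would span a square of $Z$ containing a $t$-edge at $x$. So both products equal $y$. The case with $s$ and $t$ exchanged is the same, and if neither edge exists both products equal $x$. Hence $W$ acts.

For (1), follow a path in $Z$ from $x$ to $y$. For (2), apply the letters of a word in $P$ one at a time. The vertex moves only along edges with labels in $P$.
\end{proof}

\section{Consequences of Theorem~\ref{thm:main}}\label{sec:consequences}

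In this section $\Pi=H_1\cdots H_k$, and $G'$, $W$, $\lambda$ and $\mathcal P_C$ are provided by Theorem~\ref{thm:main}. Let $\phi\colon G'\to W$ be the homomorphism in~\eqref{eq:cocycle}.

\begin{proof}[Proof of Corollary~\ref{cor:index}]
Let $g\notin\Pi$ with $|g|\leq n$, and let $C=G'g$. Let $W$ act on the vertices of $Z=[o,go]$ as in Lemma~\ref{lem:completion}, and put
\[
K=\{\gamma\in G': o\cdot\phi(\gamma)=o\}.
\]
Then $[G:K]\leq[G:G']\,|Z^{(0)}|$.

\emph{The subgroup $K$ separates:} Suppose that $g=\gamma h$ with $\gamma\in K$ and $h\in\Pi$. Then $h\in C$, so $\lambda(o,ho)=p_1\cdots p_k$ with $p_i\in W_{P_i}$ for some $(P_1,\ldots,P_k)\in\mathcal P_C$. Put $z_0=o$ and $z_i=z_{i-1}\cdot p_i$. By~\eqref{eq:cocycle} and Lemma~\ref{lem:completion}(1),
\[
z_k=o\cdot\phi(\gamma)\lambda(o,ho)=o\cdot\lambda(o,go)=go .
\]
By Lemma~\ref{lem:completion}(2), $\lambda(z_{i-1},z_i)\in W_{P_i}$. Thus $\lambda(o,go)\in W_{P_1}\cdots W_{P_k}$, and Theorem~\ref{thm:main} gives $g\in\Pi$, a contradiction.

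\emph{The size of the interval:} Let $\ell=O(n)$ be the distance from $o$ to $go$. Order the $\ell$ hyperplanes separating $o$ from $go$ by declaring $\hyp<\hyp'$ if $\hyp$ separates $o$ from $\hyp'$. Incomparable hyperplanes cross, so by Dilworth's theorem they can be partitioned into at most $\dim X$ chains. A vertex of $Z$ is determined by the set of hyperplanes separating it from $o$, and this set meets each chain in an initial segment. Hence $|Z^{(0)}|\leq(\ell+1)^{\dim X}$.

If $G$ is hyperbolic, then $X^{(1)}$ is a hyperbolic graph of bounded valence. All geodesics from $o$ to $go$ lie within a uniform distance of any one of them, so $|Z^{(0)}|=O(\ell+1)$.
\end{proof}

For the second corollary, call a function $f\colon\Gamma\to\Z$ on a group a \emph{coefficient} if $f(g)=\xi(\rho(g)v)$ for some representation $\rho\colon\Gamma\to\GL_r(\Z)$, integral vector $v$ and integral linear form $\xi$. Equivalently, the right translates of $f$ generate a finitely generated abelian group of functions. For the converse direction, let $\rho$ be right translation on this free abelian group, let $v=f$, and let $\xi$ be evaluation at $1$.

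Constants are coefficients. Coefficients are closed under sums, products, left and right translation, and composition with homomorphisms. A coefficient on a finite-index subgroup, extended by zero, is a coefficient of the induced representation.

The following proposition uses a version of the numbers game, that is, of the dual of the Tits representation~\cite[Chapter~4]{BB}. We replace the numbers by vectors, which keep track of how many factors of the product have been used up.

\begin{prop}\label{prop:game}
For any $P_1,\ldots,P_k\subseteq S$ there is a coefficient on $W$ whose zero set is $W_{P_1}\cdots W_{P_k}$.
\end{prop}

\begin{proof}
Say that $s,t\in S$ \emph{clash} if $s\neq t$ and $s\not\perp t$. Put $P_{k+1}=S$. For $s\in S$ and $1\leq i\leq k+1$ let
\[
\sigma_s(i)=\min\{i'\geq i: s\in P_{i'}\}.
\]
The function $\sigma_s$ is nondecreasing, and $\sigma_s(i)\geq i$.

\emph{A greedy membership test:} Let $s_1\cdots s_n$ be a reduced word for $w$. Define recursively
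\[
\mu(j)=\max\bigl(\{1\}\cup\{\nu(i): i<j,\ s_i\text{ clashes with }s_j\}\bigr),\qquad \nu(j)=\sigma_{s_j}(\mu(j)).
\]
Then $s_j\in P_{\nu(j)}$, and $\nu(i)\leq\nu(j)$ whenever $i<j$ and $s_i,s_j$ clash. So the letters can be sorted by their value of $\nu$ without changing $w$. It follows that $w\in W_{P_1}\cdots W_{P_k}$ if $\nu(j)\leq k$ for all $j$.

Conversely, let $w$ lie in this product, and take the reduced word $w_1\cdots w_k$ of Lemma~\ref{lem:reduced}. By induction $\nu\leq i$ on the letters of $w_i$. So for this word $\nu(j)\leq k$ for all $j$.

\emph{The representation:} Let $e_1,\ldots,e_{k+1}$ be the standard basis of the row vectors $\Z^{k+1}$. Inequalities between vectors or matrices are entrywise. Let $E_s$ be the matrix with $e_iE_s=e_{\sigma_s(i)}$. Fix an integer $m\geq1$ and put $A_s=m(2I+E_s)$. (The value $m=1$ suffices here. Other values are used in Remark~\ref{rem:prop}.) For a nonzero vector $a\geq0$, let $\tp(a)$ be the largest index of a nonzero entry. Since $A_s-I\geq I+E_s$, we have
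\begin{equation}\label{eq:top}
\tp(aA_s)=\tp(a(A_s-I))=\sigma_s(\tp(a)).
\end{equation}

Add a symbol $\infty$ that clashes with every element of $S$. A \emph{position} is a family $(v_t)$ of vectors in $\Z^{k+1}$ indexed by $t\in S\cup\{\infty\}$. To \emph{fire} $s\in S$ is to add $v_sA_s$ to $v_t$ for each $t$ clashing with $s$, and then to replace $v_s$ by $-v_s$. Firing $s$ twice restores the position. If $s\perp t$, then firing either letter leaves the vector at the other unchanged, so the two firings commute. We therefore have a linear right action of $W$ on positions.

Start from the position with $v_s=e_1$ for all $s\in S$ and $v_\infty=0$. Let $f(w)$ be the last entry of $v_\infty$ after applying $w$. Then $f$ is a coefficient.

\emph{Positivity:} Fire the letters of a reduced word $s_1\cdots s_n$ in order, and let $a_j$ be the vector at $s_j$ just before the $j$th firing. We prove by induction on $j$ that:
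\begin{enumerate}[(a)]
\item just before the $j$th firing, $v_s+v_t\geq0$ for all clashing $s,t\in S$;
\item $a_j$ is nonnegative and nonzero, and $\tp(a_j)=\mu(j)$.
\end{enumerate}

Statement (a) holds initially. It persists when a letter $s$ with $v_s\geq0$ is fired. Indeed, for $t$ clashing with $s$ the sum $v_s+v_t$ becomes $v_s(A_s-I)+v_t\geq v_s+v_t$, and no vector other than $v_s$ decreases.

For (b), write $s=s_j$. If $s$ has not been fired before, then $a_j=e_1+\sum a_iA_{s_i}$, summed over those $i<j$ for which $s_i$ clashes with $s$. So (b) follows from~\eqref{eq:top}.

Otherwise, let $j_0<j$ be the last earlier occurrence of $s$. Let $J$ be the set of $i$ with $j_0<i<j$ such that $s_i$ clashes with $s$. It is nonempty because the word is reduced. For $i\in J$ we have $\nu(i)\geq\nu(j_0)\geq\mu(j_0)$, and therefore $\mu(j)=\max_{i\in J}\nu(i)$. Fix $i\in J$. By (a), $v_s\geq-a_i$ just before the $i$th firing, so $v_s\geq a_i(A_{s_i}-I)$ just after it. The vector $v_s$ does not decrease again before the $j$th firing. Hence $a_j\geq a_i(A_{s_i}-I)$ for every $i\in J$. This shows that $a_j$ is nonnegative and nonzero, with $\tp(a_j)\geq\mu(j)$. The reverse inequality follows from
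\[
a_j=-a_{j_0}+\sum_{i\in J}a_iA_{s_i}.
\]

\emph{Conclusion:} After all the firings, $v_\infty=\sum_ja_jA_{s_j}$. The summands are nonnegative, and $\tp(a_jA_{s_j})=\nu(j)$. So $f(w)=0$ if and only if $\nu(j)\leq k$ for all $j$. This holds for every reduced word representing $w$, and the membership test finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:linear}]
For each tuple $\mathbf P=(P_1,\ldots,P_k)$, let $f_{\mathbf P}$ be the coefficient from Proposition~\ref{prop:game}. For $g$ in a coset $C$ of $G'$, put
\[
F(g)=\prod_{\mathbf P\in\mathcal P_C}f_{\mathbf P}(\lambda(o,go)),
\]
where an empty product equals $1$. By Theorem~\ref{thm:main}, the zero set of $F$ is $\Pi$.

Write $C=G'g_C$. By~\eqref{eq:cocycle}, $F(\gamma g_C)=\prod_{\mathbf P}f_{\mathbf P}(\phi(\gamma)\lambda(o,g_Co))$, which is a coefficient as a function of $\gamma\in G'$. Extend it by zero, translate it to $C$, and sum over the cosets. This shows that $F$ is a coefficient on $G$, say $F(g)=\xi(\rho(g)v)$.

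The same construction applied to $\Pi=\{1\}$ gives a representation with a coefficient vanishing only at $1$. That representation is faithful, and adding it to $\rho$ as a direct summand makes $\rho$ faithful.

Let $g\notin\Pi$ with $|g|\leq n$. Then $F(g)$ is a nonzero integer of absolute value $e^{O(n)}$. By Chebyshev's estimate the product of the primes up to $x$ grows exponentially in $x$, so some prime $p=O(n)$ does not divide $F(g)$. Modulo $p$, the matrix $\rho(g)$ is then outside $\rho(\Pi)$. Finally, $|\GL_r(\Z/p)|\leq p^{r^2}$.
\end{proof}

\begin{rem}[Separating with a fixed prime]\label{rem:prop}
Let $G''\leq G'$ be the kernel of the composition of $\phi$ with the abelianization $W\to(\Z/2)^S$. For every prime $p$ and every $g\notin\Pi$, there is a normal subgroup $K$ of $p$-power index in $G''$ with $g\notin K\Pi$. To see this, take $m=p$ in Proposition~\ref{prop:game}. Modulo $p$ the firings are commuting sign changes, so $G''$ acts trivially modulo $p$ in each of the finitely many representations used to define $F$. Choose $j$ with $p^j\nmid F(g)$, and let $K\leq G''$ be the common kernel of these representations modulo $p^j$. Then $G''/K$ is a $p$-group, and $F(\gamma h)\equiv F(h)\pmod{p^j}$ for all $\gamma\in K$ and $h\in G$.
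\end{rem}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We first treat products of cosets of finite-index subgroups of the standard subgroups of a right-angled Coxeter group $W$. The general case is then reduced to this one.

\begin{defn}
A finite-index normal subgroup $M\leq W$ is \emph{retractive} if $r_P(M)\subseteq M$ for all $P\subseteq S$.
\end{defn}

Every finite-index normal subgroup $M_0$ contains a retractive one, namely $\bigcap_{P\subseteq S}r_P^{-1}(M_0)$. This follows from $r_Pr_{P'}=r_{P\cap P'}$ and $r_S=\mathrm{id}$. Finite quotients compatible with commuting retractions were used by Minasyan~\cite{Min12} in his work on conjugacy separability.

Let $M$ be retractive, let $\pi\colon W\to Q=W/M$ be the quotient map, and put $Q_P=\pi(W_P)$. Each $r_P$ induces a retraction $\bar r_P\colon Q\to Q_P$, which maps $Q_{P'}$ onto $Q_{P\cap P'}$.

In a CAT(0) cube complex, a geodesic is parallel into a convex subcomplex as soon as each of its hyperplanes crosses that subcomplex. The next lemma is the analogue of this fact in $Q$. What matters is that it holds for words of every length.

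\begin{lem}\label{lem:parallel}
Let $y\in Q$ and $s_1,\ldots,s_n\in P\subseteq S$, and put $T=\{s_1,\ldots,s_n\}$. If
\[
y\,\pi(s_1\cdots s_{j-1})\in Q_P\,Q_{s_j^\perp}\qquad\text{for }1\leq j\leq n,
\]
then $y\in Q_P\,Q_{T^\perp}$.
\end{lem}

\begin{proof}
For $n=0$ we have $Q_{T^\perp}=Q$. For $n>0$, put $U=\{s_1,\ldots,s_{n-1}\}$ and $h=\pi(s_1\cdots s_{n-1})\in Q_P$. By induction $y=bu$ with $b\in Q_P$ and $u\in Q_{U^\perp}$. Since $u$ commutes with $h$, we have $bhu=yh\in Q_PQ_{s_n^\perp}$, and so $u\in Q_PQ_{s_n^\perp}$. The retraction $\bar r_{U^\perp}$ fixes $u$. Applying it gives $u\in Q_PQ_{U^\perp\cap s_n^\perp}=Q_PQ_{T^\perp}$.
\end{proof}

Next we refine the alphabet $S$, so that a letter remembers its hyperplane in the finite quotient. For $s\in S$ and $q\in Q$, write $[s,q]$ for the pair $(s,\,qQ_{\{s\}\cup s^\perp})$. Let $\widehat S$ be the finite set of these pairs. Declare $[s,q]\perp[t,q']$ exactly when $s\perp t$, and let $\widehat W$ be the resulting right-angled Coxeter group. The \emph{lift} of a word $s_1\cdots s_n$ in $S$ is the word
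\[
[s_1,1]\,[s_2,\pi(s_1)]\cdots[s_n,\pi(s_1\cdots s_{n-1})].
\]

\begin{lem}\label{lem:lift}
Lifting words induces a map $\theta\colon W\to\widehat W$. Every reduced word for $\theta(w)$ is the lift of a word for $w$.
\end{lem}

\begin{proof}
We have $[s,q\pi(t)]=[s,q]$ whenever $t=s$ or $t\perp s$. So inserting $ss$ into a word inserts two equal adjacent letters into its lift, and swapping adjacent letters $s\perp t$ swaps the corresponding commuting letters of the lift. No other letter of the lift changes. Thus $\theta$ is well defined.

The lift of a reduced word is reduced, since $[s,q]\mapsto s$ defines a homomorphism $\widehat W\to W$. Any reduced word for $\theta(w)$ is obtained from such a lift by swaps, and each swap is induced by a swap in the word below.
\end{proof}

For $P\subseteq S$ and $q\in Q$, put $P(q)=\{[s,q']: s\in P,\ q'\in qQ_P\}\subseteq\widehat S$.

\begin{prop}\label{prop:key}
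Let $N\leq W$ be a finite-index normal subgroup, and let $P_1,\ldots,P_k\subseteq S$. For each $i$ let $D_i\subseteq W_{P_i}$ be a union of cosets of $N\cap W_{P_i}$. There is a finite-index normal subgroup $M_0$ of $W$, contained in $N$, with the following property. For every retractive $M\leq M_0$ and every $w\in W$, the following are equivalent:
\begin{enumerate}
\item $w\in D_1\cdots D_k$;
\item there are $q_0,\ldots,q_k\in Q$ with $q_0=1$, $q_k=\pi(w)$ and $q_{i-1}^{-1}q_i\in\pi(D_i)$ for all $i$, such that
\[
\theta(w)\in\widehat W_{P_1(q_0)}\widehat W_{P_2(q_1)}\cdots\widehat W_{P_k(q_{k-1})}.
\]
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Choosing $M_0$:} A \emph{type} consists of subsets $T_i\subseteq P_i$ and cosets $\alpha_i$ of $N$, for $1\leq i\leq k$. There are finitely many types. Let $L\leq N$ be a finite-index normal subgroup of $W$. Call a type \emph{solvable modulo $L$} if there are $b_i,c_i\in W_{P_i}$ and $u_i\in W_{T_i^\perp}$ such that
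\begin{equation}\label{eq:coset}
b_i\alpha_ic_i\subseteq D_iN\qquad(1\leq i\leq k)
\end{equation}
and, modulo $L$,
\begin{equation}\label{eq:system}
b_1\equiv u_1^{-1},\qquad c_ib_{i+1}\equiv u_iu_{i+1}^{-1}\quad(1\leq i<k),\qquad c_k\equiv u_k .
\end{equation}
For each type that fails to be solvable modulo some $L$, choose one such $L$. Let $M_0$ be the intersection of $N$ with the chosen subgroups. A solution modulo one subgroup is a solution modulo any larger one. So if $M\leq M_0$, a type that is solvable modulo $M$ is solvable modulo every $L$.

\emph{(1) implies (2):} Write $w=d_1\cdots d_k$ with $d_i\in D_i$, and put $q_i=\pi(d_1\cdots d_i)$. Spell each $d_i$ as a word in $P_i$. In the lift of the concatenation, the letters coming from $d_i$ lie in $P_i(q_{i-1})$.

\emph{From (2) to a solvable type:} Assume (2). By Lemmas~\ref{lem:reduced} and~\ref{lem:lift}, $w$ is represented by a word $w_1\cdots w_k$ such that, in its lift, the letters coming from $w_i$ lie in $P_i(q_{i-1})$. Let $T_i\subseteq P_i$ be the set of letters of $w_i$, and let $\alpha_i=w_iN$. We show that this type is solvable modulo $M$.

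Put $z_i=\pi(w_1\cdots w_i)$, with $z_0=1$. Consider a letter $s$ of $w_i$, and let $h$ be the part of $w_i$ preceding it. Its lift $[s,z_{i-1}\pi(h)]$ lies in $P_i(q_{i-1})$. As $s\in P_i$, this means that
\[
q_{i-1}^{-1}z_{i-1}\pi(h)\in Q_{P_i}Q_{\{s\}\cup s^\perp}=Q_{P_i}Q_{s^\perp}.
\]
Lemma~\ref{lem:parallel} now provides $b_i\in W_{P_i}$ and $u_i\in W_{T_i^\perp}$ with
\begin{equation}\label{eq:start}
z_{i-1}=q_{i-1}\pi(b_iu_i).
\end{equation}
Since $q_{i-1}^{-1}q_i\in\pi(D_i)\subseteq Q_{P_i}$, we can choose $c_i\in W_{P_i}$ with $\pi(b_iw_ic_i)=q_{i-1}^{-1}q_i$. As $M\leq N$, this gives~\eqref{eq:coset}. The element $u_i$ commutes with $w_i$, so
\begin{equation}\label{eq:end}
z_i=z_{i-1}\pi(w_i)=q_{i-1}\pi(b_iw_iu_i)=q_i\pi(c_i^{-1}u_i).
\end{equation}
Now $z_0=q_0$ and~\eqref{eq:start} give $b_1u_1\equiv1$ modulo $M$. Likewise $z_k=q_k$ and~\eqref{eq:end} give $c_k^{-1}u_k\equiv1$. For $1\leq i<k$, the two expressions for $z_i$ give $c_i^{-1}u_i\equiv b_{i+1}u_{i+1}$. These are the congruences~\eqref{eq:system}.

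\emph{From a solvable type to (1):} By the choice of $M_0$, the type is solvable modulo every finite-index normal subgroup $L$ of $W$ contained in $N$. Fix $L$, let $b_i,c_i,u_i$ now denote a solution modulo $L$, and put $d_i=b_iw_ic_i$. By~\eqref{eq:coset}, $d_i\in W_{P_i}\cap D_iN=D_i$. By~\eqref{eq:system},
\[
d_1\cdots d_k\equiv(u_1^{-1}w_1u_1)\cdots(u_k^{-1}w_ku_k)=w_1\cdots w_k=w\pmod L .
\]
Thus $w\in LD_1\cdots D_k$ for every $L$. The set $D_1\cdots D_k$ is a finite union of products of cosets of the convex-cocompact subgroups $N\cap W_{P_i}$, so it is separable by Theorem~\ref{thm:shepherd}. Hence $w\in D_1\cdots D_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For each $i$, choose a convex subcomplex $Y_i$ that contains $o$ and on which $H_i$ acts cocompactly. We construct a preliminary $W$-labelling and then refine it. The group in the statement of the theorem will be $\widehat W$.

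\emph{The subgroup $G_0$:} This step is the usual use of separability to remove osculations, as in~\cite{HW,ShImit}. Consider the following subsets of $G$:
\begin{enumerate}[(i)]
\item $\Stab(x)-\{1\}$, for a vertex $x$;
\item $\{\gamma:\gamma\hyp=\hyp'\}$, for distinct hyperplanes $\hyp,\hyp'$ dual to edges with a common vertex;
\item $\{\gamma:\gamma\hyp\text{ crosses }\hyp'\}$, for $\hyp,\hyp'$ as in (ii) that do not cross;
\item $\{\gamma:\gamma\hyp\text{ crosses }Y_i\}$, for $\hyp$ dual to an edge at a vertex of $Y_i$ but not crossing $Y_i$;
\item $\{\gamma\notin H_i:\gamma Y_i\cap Y_i\neq\emptyset\}$.
\end{enumerate}
None of them contains $1$, and by cocompactness there are finitely many up to conjugation. The sets (i) are finite. Each set (ii) is empty or a coset of $\Stab(\hyp)$. The hyperplanes crossing $\hyp'$ fall into finitely many $\Stab(\hyp')$-orbits, so (iii) is a finite union of double cosets $\Stab(\hyp')\gamma\Stab(\hyp)$. In the same way (iv) is a finite union of double cosets $H_i\gamma\Stab(\hyp)$. By properness and cocompactness, (v) is a finite union of double cosets $H_i\gamma H_i$.

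All these sets are separable by Theorem~\ref{thm:shepherd}. So some finite-index normal subgroup $G_0\leq G$ is disjoint from all of them.

\emph{The preliminary labelling:} Let $S$ be the finite set of $G_0$-orbits of hyperplanes. For distinct $s,t\in S$, put $s\perp t$ if some hyperplane in $s$ crosses some hyperplane in $t$. Let $W$ be the associated right-angled Coxeter group, and label each edge by the orbit of its dual hyperplane. Condition (L1) is clear, (L2) holds by (ii), and (L3) holds by (iii). The labelling is $G_0$-invariant.

Apply Lemma~\ref{lem:completion} with $Z=X$. The resulting action of $W$ on $X^{(0)}$ commutes with $G_0$, so $W$ acts on the finite set $G_0\backslash X^{(0)}$. Let $N$ be the kernel of this last action.

For a translate $Y=gY_i$, let $P_Y\subseteq S$ be the set of labels of edges of $Y$. It depends only on the $G_0$-orbit of $Y$. By (iv) and the normality of $G_0$, an edge at a vertex of $Y$ with label in $P_Y$ is dual to a hyperplane crossing $Y$, and so it lies in $Y$. Therefore
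\begin{equation}\label{eq:stay}
Y^{(0)}\cdot W_{P_Y}=Y^{(0)}.
\end{equation}

\emph{Routes:} Choose a transversal for $H_i\cap G_0$ in each $H_i$. A \emph{route} is a tuple $(h_1,\ldots,h_k)$ with $h_i$ in the $i$th transversal. There are finitely many routes. Given one, put $g_0=1$ and
\[
g_i=h_1\cdots h_i,\qquad P_i=P_{g_{i-1}Y_i},\qquad D_i=\{p\in W_{P_i}:(G_0g_{i-1}o)\cdot p=G_0g_io\}.
\]
Each $D_i$ is a union of cosets of $N\cap W_{P_i}$. We claim that for every $g\in G$,
\begin{equation}\label{eq:routes}
g\in H_1\cdots H_k\quad\Longleftrightarrow\quad g\in G_0g_k\text{ and }\lambda(o,go)\in D_1\cdots D_k\text{ for some route.}
\end{equation}

Suppose first that $g=h_1'\cdots h_k'$ with $h_i'\in H_i$. Take the route with $G_0h_i=G_0h_i'$, and put $g_i'=h_1'\cdots h_i'\in G_0g_i$, with $g_0'=1$. Both $g_{i-1}'o$ and $g_i'o$ lie in $g_{i-1}'Y_i$, so $\lambda(g_{i-1}'o,g_i'o)\in W_{P_i}$. By Lemma~\ref{lem:completion}(1) this element lies in $D_i$. The product of these $k$ elements is $\lambda(o,go)$.

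Conversely, suppose that $g\in G_0g_k$ and $\lambda(o,go)=p_1\cdots p_k$ with $p_i\in D_i$. Put $y_i=o\cdot p_1\cdots p_i$, so that $y_k=go$. We show by induction that $y_i=g_i'o$ for some $g_i'\in H_1\cdots H_i\cap G_0g_i$, starting with $g_0'=1$. By~\eqref{eq:stay}, $y_i\in g_{i-1}'Y_i$. By the definition of $D_i$,
\[
y_i\in G_0g_io=g_{i-1}'G_0h_io .
\]
So $y_i=g_{i-1}'\gamma h_io$ for some $\gamma\in G_0$ with $\gamma h_io\in Y_i$. Since $h_io\in Y_i$, condition (v) forces $\gamma\in H_i$. We can therefore take $g_i'=g_{i-1}'\gamma h_i$.

At the end, $g^{-1}g_k'$ lies in $G_0$ and fixes $o$, so it is trivial by (i). Thus $g=g_k'\in H_1\cdots H_k$, which proves~\eqref{eq:routes}.

\emph{The refined labelling:} Apply Proposition~\ref{prop:key} to each route, and choose one retractive subgroup $M$ contained in all the resulting subgroups $M_0$. Let $\pi$, $Q$, $\widehat W$ and $\theta$ be associated to $M$. If an edge of $X$ has label $s$ and $x$ is one of its endpoints, give it the new label
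\[
[s,\pi(\lambda(o,x))]\in\widehat S .
\]
Right multiplication of $\lambda(o,x)$ by $s$, or by an element of $s^\perp$, does not change this label. So it is independent of the endpoint chosen, and (L1) holds. Conditions (L2) and (L3) are inherited from the preliminary labelling. We obtain a $\widehat W$-labelling, whose path labels satisfy $\hat\lambda(o,x)=\theta(\lambda(o,x))$.

The elements $\gamma\in G_0$ with $\lambda(o,\gamma o)\in M$ form a finite-index subgroup of $G$. Let $G'$ be its normal core. By~\eqref{eq:cocycle}, $\pi(\lambda(o,\gamma x))=\pi(\lambda(o,x))$ for all $\gamma\in G'$ and all vertices $x$. Hence the refined labelling is $G'$-invariant, and $\pi(\lambda(o,go))$ takes a single value $q_C$ as $g$ ranges over a coset $C$ of $G'$.

\emph{The sets $\mathcal P_C$:} Let $\mathcal P_C$ consist of all tuples
\[
\bigl(P_1(q_0),\,P_2(q_1),\,\ldots,\,P_k(q_{k-1})\bigr)
\]
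obtained from a route with $C\subseteq G_0g_k$ and a sequence $q_0,\ldots,q_k\in Q$ with $q_0=1$, $q_k=q_C$ and $q_{i-1}^{-1}q_i\in\pi(D_i)$ for all $i$. Let $g\in C$. By~\eqref{eq:routes} and Proposition~\ref{prop:key}, applied to $w=\lambda(o,go)$, we have $g\in H_1\cdots H_k$ if and only if
\[
\hat\lambda(o,go)\in\widehat W_{P_1(q_0)}\cdots\widehat W_{P_k(q_{k-1})}
\]
for one of these tuples. This is the assertion of the theorem.
\end{proof}

\begin{rem}
For a product $\Pi=W_{P_1}\cdots W_{P_k}$ of standard subgroups of a right-angled Coxeter group, Theorems~\ref{thm:main} and~\ref{thm:shepherd} are not needed, and the constants are explicit. The arguments of Section~\ref{sec:consequences} apply directly to the Davis complex. If its dimension is $d$, they give $\Sep_\Pi(n)\leq(n+1)^d$, and they exhibit $\Pi$ as the zero set of a coefficient of a representation of dimension $(k+1)(|S|+1)$.
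\end{rem}

\begin{thebibliography}{99}

\bibitem{Agol} I.~Agol, \emph{The virtual Haken conjecture}, with an appendix by I.~Agol, D.~Groves and J.~Manning, Doc. Math. \textbf{18} (2013).

\bibitem{BB} A.~Bj\"orner and F.~Brenti, \emph{Combinatorics of Coxeter groups}, Graduate Texts in Mathematics 231, Springer, 2005.

\bibitem{BR} K.~Bou-Rabee, \emph{Quantifying residual finiteness}, J. Algebra \textbf{323} (2010).

\bibitem{BHP} K.~Bou-Rabee, M.~F. Hagen and P.~Patel, \emph{Residual finiteness growths of virtually special groups}, Math. Z. \textbf{279} (2015).

\bibitem{Davis} M.~W. Davis, \emph{The geometry and topology of Coxeter groups}, Princeton University Press, 2008.

\bibitem{DFP} J.~Der\'e, M.~Ferov and M.~Pengitore, \emph{Survey on effective separability}, arXiv:2201.13327.

\bibitem{HP} M.~F. Hagen and P.~Patel, \emph{Quantifying separability in virtually special groups}, Pacific J. Math. \textbf{284} (2016).

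\bibitem{Hag} F.~Haglund, \emph{Finite index subgroups of graph products}, Geom. Dedicata \textbf{135} (2008).

\bibitem{HW} F.~Haglund and D.~T. Wise, \emph{Special cube complexes}, Geom. Funct. Anal. \textbf{17} (2008).

\bibitem{HL} B.~Herwig and D.~Lascar, \emph{Extending partial automorphisms and the profinite topology on free groups}, Trans. Amer. Math. Soc. \textbf{352} (2000).

\bibitem{KV} O.~Kharlampovich and A.~Vdovina, \emph{Quantifying separability in RAAGs via representations}, arXiv preprint, 2023.

\bibitem{LZ} R.~J. Lipton and Y.~Zalcstein, \emph{Word problems solvable in logspace}, J. Assoc. Comput. Mach. \textbf{24} (1977).

\bibitem{LMP} L.~Louder, D.~B. McReynolds and P.~Patel, \emph{Zariski closures and subgroup separability}, Selecta Math. \textbf{23} (2017).

\bibitem{Min06} A.~Minasyan, \emph{Separable subsets of GFERF negatively curved groups}, J. Algebra \textbf{304} (2006).

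\bibitem{Min12} A.~Minasyan, \emph{Hereditary conjugacy separability of right angled Artin groups and its applications}, Groups Geom. Dyn. \textbf{6} (2012).

\bibitem{PR} J.-E. Pin and C.~Reutenauer, \emph{A conjecture on the Hall topology for the free group}, Bull. London Math. Soc. \textbf{23} (1991).

\bibitem{Reyes} E.~Reyes, \emph{On cubulated relatively hyperbolic groups}, Geom. Topol. \textbf{27} (2023).

\bibitem{RZ} L.~Ribes and P.~A. Zalesskii, \emph{On the profinite topology on a free group}, Bull. London Math. Soc. \textbf{25} (1993).

\bibitem{SW} M.~Sageev and D.~T. Wise, \emph{Cores for quasiconvex actions}, Proc. Amer. Math. Soc. \textbf{143} (2015).

\bibitem{ShImit} S.~Shepherd, \emph{Imitator homomorphisms for special cube complexes}, Trans. Amer. Math. Soc. \textbf{376} (2023).

\bibitem{ShProd} S.~Shepherd, \emph{Product separability for special cube complexes}, arXiv preprint, 2024.

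\bibitem{Wise} D.~T. Wise, \emph{From riches to raags: $3$-manifolds, right-angled Artin groups, and cubical geometry}, CBMS Regional Conference Series in Mathematics 117, American Mathematical Society, 2012.

\end{thebibliography}

\end{document}
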